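\documentclass[12pt]{article}

\usepackage{amssymb,amsmath}
\usepackage[british]{babel}

\allowdisplaybreaks

\title{Normal and non-normal limits for random drainage networks in convex bodies}
\author{Claude}
\date{Autonomous unpublished manuscript}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem{lemma}{Lemma}[section]
\numberwithin{equation}{section}

\newcommand{\ud}{\mathrm{d}}
\newcommand{\re}{\mathrm{e}}
\newcommand{\tod}{\stackrel{d}{\longrightarrow}}
\newcommand{\toP}{\stackrel{P}{\longrightarrow}}
\newcommand{\rems}{\noindent \textbf{Remarks. }}
\newcommand{\proof}{\noindent \textbf{Proof. }}

\def\Exp{{\mathbb{E}}}
\def\Pr{{\mathbb{P}}}
\def\Var{{\mathbb{V}\mathrm{ar}}}
\def\Cov{{\mathbb{C}\mathrm{ov}}}
\def\R{\mathbb{R}}
\def\N{\mathbb{N}}
\def\1{{\bf 1}}
\def\X{\mathcal{X}}
\def\Z{\mathcal{Z}}
\def\Po{\mathcal{P}}
\def\LL{\mathcal{L}}
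\def\Lm{\mathcal{L}_{\rm max}}
\def\NN{\mathcal{N}}
\def\card{{\rm card}}
\def\diam{{\rm diam}}
\def\eps{\varepsilon}

\begin{document}

\maketitle

\begin{abstract}
Random sites are placed in a convex body in $\R^d$, $d \geq 2$, and each drains to the nearest site below it. We study the total length, with weight exponent $\alpha>0$, of the resulting minimal directed spanning tree. For every convex body, every density bounded away from zero and infinity, and both Poisson and binomial samples, we find the order of the variance and prove that the total weight is asymptotically normal if and only if the weight of the longest edge is negligible compared with the standard deviation. Each body therefore has one critical exponent. It is $d/2$ for a body resting on an edge or a face, $d(d+1)/2$ for a ball, and infinite for a polytope standing on a vertex. Under a regularity condition at the bottom of the body we identify the limit laws. For the cube this recovers a theorem of Penrose and Wade, and proves their conjecture that the boundary limits are non-Gaussian in all dimensions. We also give tail estimates for the limiting total weight of the on-line nearest-neighbour graph.
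\end{abstract}

\section{Introduction}

We are interested in a random model for the drainage of liquid through a porous body in $\R^d$, $d \geq 2$. Informally, finitely many sites are scattered through the body, gravity pulls in the direction of decreasing $d$-th coordinate, and the liquid that gathers at a site escapes along a straight channel to the closest site lying below it.

In mathematical terms, call $x_d$ the \emph{height} of $x \in \R^d$, and take a finite set $\X \subset \R^d$ with distinct heights. Join every point of $\X$ except the lowest to a nearest lower point of $\X$. The resulting graph is the \emph{minimal directed spanning tree} (MDST) on $\X$ for the order given by height. Trees of this kind were introduced, for the coordinate-wise order, by Bhatt and Roy \cite{br}. The \emph{total weight} of the tree is the sum of the $\alpha$-th powers of its edge lengths. Our subject is its distribution when $\X$ is a large random sample.

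Penrose and Wade \cite{drain} treated a homogeneous Poisson sample in the unit cube. Their main result (Theorem 2.2 of \cite{drain}) exhibits three regimes. For $\alpha<d/2$ the centred total weight, suitably scaled, has a normal limit. For $\alpha>d/2$ it converges without scaling to a variable $Q(d-1,\alpha)$ produced by long edges near the base of the cube. For $\alpha=d/2$ the limit is an independent sum of the two. Here $Q(k,\alpha)$ is the limit of the centred total weight of the \emph{on-line nearest-neighbour graph} (ONG), in which uniform points arrive one at a time in $(0,1)^k$ and each is joined to its nearest predecessor. Wade \cite{ong2} showed that this limit exists for $\alpha>k/2$.

Several questions are left open in \cite{drain}. The variable $Q(k,\alpha)$ was known to be non-Gaussian only for $k=1$ or $\alpha>k$ (see \cite{ong}). That it is non-Gaussian throughout is conjectured in \cite{drain} for the range arising there, and in \cite{ong2} for all $\alpha>k/2$. Other shapes of domain, non-uniform densities and samples of fixed size are also raised in \cite{drain} but not treated.

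The closest later work that we know of is as follows. Trauthwein \cite{traut} proved the central limit theorem for the ONG for $\alpha \leq k/2$, extending Penrose \cite{mdp}; see also \cite{lpy}. Schulte and Th\"ale \cite{st} proved central limit theorems for the related radial spanning tree. Georgiou, Tawhari and Wade \cite{gtw} recently found the limit law for $d=2$ and $\alpha=1$, for a homogeneous Poisson sample in the unit square, when edges are confined to any cone of angle less than $\pi$; this extends \cite{total}. They list general convex domains as an open problem.

In the present paper we answer the above questions from \cite{drain} for all convex bodies and all densities bounded away from zero and infinity. Theorem \ref{iff} gives the order of the variance, and a necessary and sufficient condition for asymptotic normality, with no assumption on the boundary of the body. Theorem \ref{laws} locates the phase transition and identifies the limit laws. It shows that the critical exponent is governed by the shape of the body near its lowest point, and can take any value in $[d/2,\infty]$. Theorem \ref{ongthm} proves the conjecture of \cite{ong2}. We consider only the order given by height. In particular, the conjecture in \cite{gtw} on narrower cones in convex domains is not settled here.

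The proofs in \cite{drain} split the cube into regions. We instead sort the edges by length. The sites whose edges are longer than $s$ form, together with the root, a hard-core process of Mat\'ern's second type \cite{matern}, and adding a site changes their number by a bounded amount. We combine this fact with the martingale representation of Last and Penrose \cite{lpmart} to obtain a sharp estimate of the Laplace transform, valid for any intensity measure. (Martingales in order of arrival were applied to the ONG in \cite{ong2,traut}.) The estimate gives the central limit theorem. It also gives the converse, because long edges contribute to the variance but are too few to produce a Gaussian lower tail.

\section{Statement of results}

Throughout, $d \geq 2$, $K \subset \R^d$ is a convex body (a compact convex set with non-empty interior), and $f$ is a probability density on $K$ with $0<\inf f \leq \sup f<\infty$. Let $X_1,X_2,\ldots$ be independent with density $f$, and let $(N(t))_{t \geq 0}$ be an independent Poisson counting process of unit rate. For $n \in \N$ put $\X_n := \{X_1,\ldots,X_n\}$ and $\Po_n := \X_{N(n)}$. The symbol $\Z_n$ stands either for $\Po_n$ (the \emph{Poisson case}) or for $\X_n$ (the \emph{binomial case}).

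With $e$ ranging over the edges of the MDST on $\X$, and $|e|$ denoting Euclidean length, set
\[ \LL^\alpha(\X) := \sum_e |e|^\alpha, \qquad \Lm(\X) := \max_e |e| ,\]
both being $0$ if there are no edges. A tilde denotes centring: $\tilde Y := Y - \Exp[Y]$. We write $|A|$ for the volume of a set $A$, and $v_d$ for that of the unit ball. We write $a_n \asymp b_n$ if $a_n/b_n$ is eventually bounded away from $0$ and $\infty$.

For $x \in K$ and $s \geq 0$ define
\[ K_x := \{ y \in K : y_d \leq x_d \}, \quad w(x) := \diam (K_x), \quad S(x,s) := \{ y \in K_x : \|y-x\| \leq s \}. \]
The typical length of an edge from $x$ is
\[ r_n(x) := \sup \{ s \in [0,w(x)] : |S(x,s)| \leq 1/n \}. \]
Set
\[ \rho_n := \sup_{x \in K} r_n(x), \qquad V_n := n \int_K r_n(x)^{2\alpha} \, \ud x .\]
Our first result is an analogue of the Lindeberg--Feller theorem.

\begin{theorem}
\label{iff}
Let $\alpha>0$ and $\sigma_n^2 := \Var[\LL^\alpha(\Z_n)]$.
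\begin{itemize}
\item[(i)] We have $\sigma_n^2 \asymp V_n \asymp \Exp[\LL^{2\alpha}(\Z_n)]$, and the squares of the variables $\tilde\LL^\alpha(\Z_n)/\sigma_n$ (for large $n$) are uniformly integrable.
\item[(ii)] Along any sequence of values of $n$ tending to infinity, the following are equivalent:
\begin{itemize}
\item[(A)] $\tilde\LL^\alpha(\Z_n)/\sigma_n \tod \NN(0,1)$;
\item[(B)] $\Lm(\Z_n)^\alpha/\sigma_n \toP 0$;
\item[(C)] $\rho_n^{2\alpha}/V_n \to 0$.
\end{itemize}
\end{itemize}
\end{theorem}
\rems
(a) By (i), every subsequential limit of $\tilde\LL^\alpha(\Z_n)/\sigma_n$ has mean $0$ and variance $1$. So if (A) fails, no other centring and scaling gives a non-degenerate normal limit.\\
(b) Condition (C) involves neither $f$ nor the type of sample. Moreover $V_n/\rho_n^{2\alpha}$ is non-increasing in $\alpha$. Hence every convex body has a single \emph{critical exponent}, such that the central limit theorem holds for smaller $\alpha$ and fails for larger $\alpha$. By Theorem \ref{laws}(i) it lies in $[d/2,\infty]$.\\

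We turn to the limit laws. Translate $K$ so that the origin is a lowest point, and let $K(v)$ be the set of the form $K_x$ that has volume $v$. Suppose that $\beta \in [0,1/d)$ satisfies
\begin{equation}
\label{beta}
\diam (K(v)) = O(v^\beta) \textrm{ as } v \downarrow 0, \quad \textrm{ and put } \quad \alpha_c := \frac{d}{2(1-d\beta)} .
\end{equation}
Every convex body satisfies (\ref{beta}) with $\beta=0$, for which $\alpha_c=d/2$.

To identify the non-normal limits we use the following regularity condition.
\begin{itemize}
\item[(R)] As $v \downarrow 0$, the measures $A \mapsto v^{-1} \int_{K(v) \cap v^\beta A} f(x) \, \ud x$ on $\R^d$ converge weakly to a finite measure $\nu$.
\end{itemize}
Given (R), consider a Poisson process of points arriving in $\R^d$, such that the points present at time $t$ have mean measure $t \nu(t^{-\beta} \, \cdot \,)$. Join each point after the first to its nearest predecessor, and set
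\begin{equation}
\label{Qdef}
Y(\eps) := \sum_e (|e|^\alpha-\eps^\alpha)^+ , \qquad Q_\alpha := \lim_{\eps \downarrow 0} \tilde Y(\eps) \quad \textrm{in } L^2 .
\end{equation}
The existence of this limit for $\alpha \geq \alpha_c$ is part of the next theorem.

For the normal limits, put $t_\alpha := (1-\alpha/d)\Gamma(1+\alpha/d)(2/v_d)^{\alpha/d}$. At (\ref{sdef}) we define a constant $s_\alpha^2 \in (t_\alpha^2,\infty)$ depending only on $d$ and $\alpha$. Let $W_\alpha$ be a centred normal variable, independent of $Q_\alpha$, with variance
\begin{equation}
\label{Wvar}
s_\alpha^2 \int_K f^{1-2\alpha/d} \qquad \textrm{or} \qquad s_\alpha^2 \int_K f^{1-2\alpha/d} - t_\alpha^2 \left( \int_K f^{1-\alpha/d} \right)^2
\end{equation}
in the Poisson or binomial case respectively. Both are positive, by the Cauchy--Schwarz inequality.

\begin{theorem}
\label{laws}
Suppose that (\ref{beta}) holds, and let $n \to \infty$.
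\begin{itemize}
\item[(i)] If $0<\alpha<\alpha_c$, then $n^{(\alpha/d)-(1/2)} \tilde\LL^\alpha(\Z_n) \tod W_\alpha$, and the variances converge.
\item[(ii)] If $\alpha \geq \alpha_c$ and $\diam(K(v)) \asymp v^\beta$ as $v \downarrow 0$, then $\sigma_n \asymp n^{-\alpha\beta}$, and every subsequential limit of $n^{\alpha\beta} \tilde\LL^\alpha(\Z_n)$ is non-degenerate and non-Gaussian.
\item[(iii)] If (R) holds, then
\begin{align*}
n^{\alpha\beta} \tilde\LL^\alpha(\Z_n) & \tod W_\alpha + Q_\alpha && (\alpha=\alpha_c); \\
n^{\alpha\beta} \tilde\LL^\alpha(\Z_n) & \tod Q_\alpha && (\alpha>\alpha_c).
\end{align*}
Under the hypotheses of (ii), $Q_\alpha$ is non-degenerate and non-Gaussian.
\end{itemize}
\end{theorem}
\rems
(a) If $K$ has more than one lowest point, then (i) and (ii) apply with $\beta=0$, so the central limit theorem holds exactly when $\alpha<d/2$. Suppose also that $f$ is continuous, and that either $K$ is a polytope or its lowest face has dimension $d-1$. Then (R) holds, and $\nu$ has density $f$ with respect to the uniform distribution on that face. For the uniform density on the cube, $Q_\alpha=Q(d-1,\alpha)$ (see Section \ref{secong}). Thus we recover Theorem 2.2 of \cite{drain}, together with its binomial version and the non-Gaussianity conjectured there.\\
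(b) Suppose that $\partial K$ is $C^2$ with positive curvature at the origin, and that $f$ is continuous. Then all three parts apply with $\beta=1/(d+1)$, so $\alpha_c=d(d+1)/2$. If $\partial K$ is approximated by the quadratic form $x_d=q(x_1,\ldots,x_{d-1})$, then $\nu$ has density $f(0)(c-q)^+$ on $\{x_d=0\}$, where $\int (c-q)^+=1$. For a disc the transition is at $\alpha=3$.\\
(c) If the lower boundary is $x_d=\|(x_1,\ldots,x_{d-1})\|^p$ near the origin, with $p>1$, then $\beta=1/(d-1+p)$ and $\alpha_c=d(d-1+p)/(2p-2)$. This takes every value in $(d/2,\infty)$. A polytope with a unique lowest vertex satisfies (\ref{beta}) for every $\beta<1/d$, so the central limit theorem holds for all $\alpha$.\\
(d) If the lowest point is unique, then $\rho_n \to 0$ by (\ref{rbound}) below, while $V_n$ is bounded below for $\alpha=d/2$. So at $\alpha=d/2$ the total weight is asymptotically normal if and only if $K$ has a unique lowest point. For $d=2$ this is a half-plane counterpart of the conjecture in \cite{gtw}.\\

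Our last result concerns the ONG itself. For uniform points in $(0,1)^k$ the limit $Q$ below is $Q(k,\alpha)$, whose existence is due to \cite{ong2}.

\begin{theorem}
\label{ongthm}
Let $k \in \N$ and $\alpha>k/2$. Let $U_1,U_2,\ldots$ be independent bounded random vectors in $\R^k$, whose common law dominates a positive multiple of Lebesgue measure on some cube. The centred total weight of the ONG on $(U_1,\ldots,U_{N(n)})$ converges in $L^2$ to a variable $Q$ that is non-degenerate and non-Gaussian. If $k/2<\alpha<k$, then
\[ -\log \Pr(|Q|>t) \asymp t^{k/(k-\alpha)} \quad \textrm{ as } t \to \infty . \]
If $\alpha=k$, then $\Pr(|Q|>t) \leq \exp(-\re^{ct})$ for some $c>0$ and all large $t$. If $\alpha>k$, then $Q$ is bounded.
\end{theorem}

The rest of the paper is organized as follows. Section \ref{seccount} contains the Laplace transform estimate, from which we deduce Theorem \ref{ongthm} in Section \ref{secong}. In Section \ref{secvar} we bound variances in a convex body, and in Section \ref{secbin} we compare Poisson and binomial samples. Theorems \ref{iff} and \ref{laws} are proved in Sections \ref{seciff} and \ref{seclaws}. The letters $c$ and $C$ denote positive finite constants that may change from line to line. They may depend on $\alpha$, the dimension and the underlying distribution, but not on $n$.

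\section{Counting the long edges}
\label{seccount}

In this section a \emph{site} consists of a position in $\R^k$ and a time in $\R$. We write $\|x-y\|$ for the distance between the positions of $x$ and $y$, and $y \prec x$ if $y$ has the earlier time. In a finite set $\X$ of sites with distinct times, we join each site except the earliest to a nearest earlier site. This gives the ONG when time is order of arrival, and the MDST when time is height. Constants in this section depend only on $k$ and $\alpha$.

For $s>0$ let $B(x,s) := \{ y \prec x : \|y-x\| \leq s \}$, and
\[ H_s(\X) := \card \{ x \in \X : \X \cap B(x,s) = \emptyset \} .\]
Thus $H_s$ counts the edges longer than $s$, and also the root. Put $\phi(\ud s) := \alpha s^{\alpha-1} \ud s$. For $0 \leq a<b<\infty$ define
\begin{equation}
\label{Fdef}
F_{a,b}(\X) := \int_a^b H_s(\X) \, \phi(\ud s) = \sum_e \left( \min\{|e|,b\}^\alpha - a^\alpha \right)^+ + (b^\alpha-a^\alpha) \1\{\X \neq \emptyset\} .
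\end{equation}
For a functional $G$ write $D_y G(\X) := G(\X \cup \{y\})-G(\X)$. Then
\begin{equation}
\label{DH}
D_y H_s(\X) = \1\{ \X \cap B(y,s) = \emptyset \} - \card \{ x \in \X : y \in B(x,s), \ \X \cap B(x,s) = \emptyset \} .
\end{equation}

Let $\lambda$ be a finite measure on sites, carried by a bounded set of positions, whose time marginal has no atoms. Let $\eta$ be a Poisson process with mean measure $\lambda$. Functionals are evaluated at $\eta$ unless stated otherwise. Put $\Lambda_s(x) := \lambda(B(x,s))$.

\begin{lemma}
\label{pack}
\begin{itemize}
\item[(i)] A set of positions of diameter at most $s$ contains at most one of the sites counted by $H_s$. Hence $|D_y H_s(\X)| \leq C$ for all $y$, $s$ and $\X$.
\item[(ii)] If $A \subset \R^k$ is a Borel set of diameter at most $s$, and $g \geq 0$ is non-increasing, then $\int_{A \times \R} g(\Lambda_s(x)) \lambda(\ud x) \leq \int_0^\infty g(u) \, \ud u$.
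\end{itemize}
\end{lemma}
\proof
Of two sites within distance $s$, the later is not counted by $H_s$. The sites counted in the last term of (\ref{DH}) lie in a ball of radius $s$, so (i) follows. For (ii), if $x \in A \times \R$ then $\Lambda_s(x) \geq u(x) := \lambda \{ y \in A \times \R : y \prec x \}$. The map $u$ sends the restriction of $\lambda$ to $A \times \R$ to Lebesgue measure on an interval $[0,\lambda(A \times \R)]$. $\square$\\

We use the following theorem of Last and Penrose \cite{lpmart}. Let $G$ be a square-integrable functional of $\eta$, and let $h_G(y)$ be the conditional expectation of $D_yG$ given the sites of $\eta$ earlier than $y$. Then $\tilde G$ is the stochastic integral $\int h_G \, \ud(\eta-\lambda)$. In particular $\Cov(G,G')=\Exp \int h_G h_{G'} \, \ud\lambda$.

Write $h_s$ for $h_{H_s}$. Then $|h_s| \leq C$, and by (\ref{DH}), $h_s(y)$ depends only on the sites of $\eta$ within distance $2s$ of $y$. Set
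\[ m(s) := \Exp \int |D_y H_s| \, \lambda(\ud y), \qquad I(a,b) := \int_a^b s^{2\alpha-1} m(s) \, \ud s .\]
By (\ref{DH}) and the Mecke formula,
\begin{equation}
\label{mcrude}
m(s) \leq \int (1+\Lambda_s(x)) \re^{-\Lambda_s(x)} \lambda(\ud x) .
\end{equation}

The proof of the next lemma uses Khas'minskii's moment argument \cite{khas}, and a splitting into independent classes as in Janson \cite{janson}.

\begin{lemma}
\label{qv}
For $0<t \leq s$ let $\Gamma_{s,t} := \int h_s h_t \, \ud\lambda$. Then $\Exp|\Gamma_{s,t}| \leq C m(s)$, and
\[ \log \Exp \exp (\xi \tilde\Gamma_{s,t}) \leq C \xi^2 m(s) \qquad (|\xi| \leq c) .\]
\end{lemma}
\proof
The first bound holds because $|h_t| \leq C$ and $\Exp \int |h_s| \, \ud\lambda \leq m(s)$. For the second, partition $\R^k$ into a grid of cubes $R$ of side $s$, and put $A_R := \int_{R \times \R} |h_s| \, \ud\lambda$.

Fix a time $u$. Let $\eta'$ and $\lambda'$ be the restrictions of $\eta$ and $\lambda$ to times after $u$, and let $\Lambda'_s(x) := \lambda'(B(x,s))$. If $y$ is later than $u$, then neither of the two counts in (\ref{DH}) decreases when $\eta$ is replaced by $\eta'$. Also $\eta'$ is independent of the $\sigma$-field $\mathcal{F}_u$ generated by $\eta$ up to time $u$. So, with $R^+$ the $s$-neighbourhood of $R$, the Mecke formula gives
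\[ \Exp \left[ \int_{R \times (u,\infty)} |h_s| \, \ud\lambda \ \Big| \ \mathcal{F}_u \right] \leq \int_{R^+ \times \R} (1+\Lambda'_s) \re^{-\Lambda'_s} \, \ud\lambda' \leq C .\]
The last step is Lemma \ref{pack}(ii) for $\lambda'$, after covering $R^+$ by $C$ sets of diameter $s$.

Now write $A_R^j$ as $j!$ times the integral of $\prod_i |h_s(y_i)|$ over $y_1 \prec \cdots \prec y_j$. Integrating out $y_j,\ldots,y_2$ in turn with the last display, we get $\Exp[A_R^j] \leq j! \, C^{j-1} \Exp[A_R]$. The variable $T_R := \int_{R \times \R} h_s h_t \, \ud\lambda$ satisfies $|T_R| \leq C A_R$. Expanding the exponential, we deduce that
\[ \log \Exp \exp(\xi \tilde T_R) \leq C \xi^2 \Exp[A_R] \qquad (|\xi| \leq c) .\]
Each $T_R$ depends only on the sites within distance $2s$ of $R$. So the cubes fall into $6^k$ classes, within each of which the $T_R$ are independent. Since $\Gamma_{s,t}=\sum_R T_R$ and $\sum_R \Exp[A_R] \leq m(s)$, H\"older's inequality over the classes completes the proof. $\square$

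\begin{proposition}
\label{laplace}
\begin{itemize}
\item[(i)] For $t \leq s$ we have $|\Cov(H_s,H_t)| \leq C m(s)$. Consequently $\Var[F_{a,b}] \leq C I(a,b)$.
\item[(ii)] If $|\theta| b^\alpha \leq c$, then
\[ \left| \log \Exp \exp(\theta \tilde F_{a,b}) - \tfrac12 \theta^2 \Var[F_{a,b}] \right| \leq C |\theta|^3 b^\alpha I(a,b) .\]
\end{itemize}
\end{proposition}
\proof
Part (i) follows from Lemma \ref{qv}, since $\Cov(H_s,H_t)=\Exp[\Gamma_{s,t}]$.

For (ii), write $F=F_{a,b}$, $I=I(a,b)$ and $h=h_F=\int_a^b h_s \, \phi(\ud s)$, so that $|h| \leq C b^\alpha$. Let $\Gamma := \int h^2 \, \ud\lambda$, which has mean $\Var[F]$. It is the integral of $\Gamma_{s \vee t, s \wedge t}$ against $\phi \otimes \phi$ on $(a,b)^2$, a measure of mass at most $b^{2\alpha}$. The map $Z \mapsto \log \Exp[\re^Z]$ is convex, so Lemma \ref{qv} gives
\begin{equation}
\label{Gconc}
\log \Exp \exp(\xi\Gamma) \leq \xi \Var[F] + C \xi^2 b^{2\alpha} I \qquad (|\xi| b^{2\alpha} \leq c) .
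\end{equation}

Let $\Psi(u) := \int (\re^{uh}-1-uh) \, \ud\lambda$. Since $h$ is bounded and predictable and $\lambda$ is finite, the stochastic exponential $\exp(u \tilde F-\Psi(u))$ has mean $1$. Suppose $\theta \neq 0$, and put $\kappa := |\theta| b^\alpha$ and $p := 1/(1-\kappa)$. Taking $u=p\theta$ and then $u=\theta/p$, H\"older's inequality with exponents $p$ and $1/\kappa$ gives
\[ \Exp[\re^{\theta \tilde F}] \leq \left( \Exp [\re^{\Psi(p\theta)/(p\kappa)}] \right)^\kappa, \qquad 1 \leq \left( \Exp[\re^{\theta \tilde F}] \right)^{1/p} \left( \Exp [\re^{-\Psi(\theta/p)/\kappa}] \right)^\kappa .\]
By Taylor's theorem, $\Psi(p\theta)/p \leq (1+C\kappa)\theta^2\Gamma/2$ and $\Psi(\theta/p) \geq (1-C\kappa)\theta^2\Gamma/2$. Apply (\ref{Gconc}) with $\xi=\pm(1 \pm C\kappa)\theta^2/(2\kappa)$, for which $|\xi| b^{2\alpha} \leq \kappa$ when $\kappa$ is small. Using (i), we obtain
\begin{align*}
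\log \Exp[\re^{\theta \tilde F}] & \leq \tfrac12 \theta^2 \Var[F] + C\kappa\theta^2 I, \\
p^{-1} \log \Exp[\re^{\theta \tilde F}] & \geq \tfrac12 \theta^2 \Var[F] - C\kappa\theta^2 I .
\end{align*}
As $p>1$ and $\log \Exp[\re^{\theta \tilde F}] \geq 0$, this proves (ii). $\square$

\section{The on-line nearest-neighbour graph}
\label{secong}

\noindent {\bf Proof of Theorem \ref{ongthm}.}
By scaling, we may assume that the support of $U_1$ has diameter at most $1$. Let $U_i$ arrive at the $i$-th jump time of $N(\cdot)$. The sites present at time $n$ form a Poisson process as in Section \ref{seccount}, and $F_{0,1}$ is the total weight plus $\1\{N(n)>0\}$. For $s \leq 1$ the support is covered by $Cs^{-k}$ sets of diameter $s$. So Lemma \ref{pack} and (\ref{mcrude}) give, uniformly in $n$,
\[ H_s \leq Cs^{-k}, \qquad m(s) \leq Cs^{-k}, \qquad I(0,b) \leq C b^{2\alpha-k} \quad (b \leq 1) .\]
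For fixed $b>0$, $F_{b,1}$ increases with $n$ to a bounded limit, while $\Var[F_{0,b}] \leq Cb^{2\alpha-k}$ for all $n$. Hence $\tilde F_{0,1}$ converges in $L^2$ to a variable $Q$. This argument also shows that $Q$ is the limit in (\ref{Qdef}) for the ONG on the whole sequence.

For large $|\theta|$ choose $b$ with $b^\alpha=c/|\theta|$. Apply Proposition \ref{laplace} to $F_{0,b}$, and the bound on $H_s$ to $F_{b,1}$. By Fatou's lemma,
\[ \log \Exp[\re^{\theta Q}] \leq C\theta^2 b^{2\alpha-k} + C|\theta| \int_b^1 s^{\alpha-1-k} \, \ud s \leq
\begin{cases} C|\theta|^{k/\alpha} & (k/2<\alpha<k), \\ C|\theta|\log|\theta| & (\alpha=k), \\ C|\theta| & (\alpha>k). \end{cases} \]
Markov's inequality now gives the three upper bounds on the tails. In each case $\log \Exp[\re^{\theta Q}]=o(\theta^2)$, so $Q$ is not a non-degenerate normal variable.

For the lower bound, let $j \in \N$ and $M=j^k$. Divide the cube in the hypothesis into $M$ equal subcubes, of side $10\delta$ say. In each subcube take three balls of radius $\eps\delta$: the first at its centre, and the second and third at distances $\delta$ and $2\delta$ from the centre along the first coordinate direction. Let $E$ be the event that $U_1,\ldots,U_M$ fall one in each first ball, $U_{M+1},\ldots,U_{2M}$ one in each second ball, and $U_{2M+1},\ldots,U_{3M}$ one in each third ball. For fixed $\eps$ we have $\Pr(E) \geq (M!(c/M)^M)^3 \geq \re^{-CM}$.

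Let $Q'$ be obtained from $Q$ by exchanging the second and third blocks of $M$ points. It has the same law as $Q$, and only the edges from those two blocks are affected. On $E$, each subcube contains two such edges. Up to errors of at most $2\eps\delta$, their lengths are $\delta,\delta$ before the exchange and $2\delta,\delta$ after it. So if $\eps$ is a small enough constant, then $Q'-Q \geq cM\delta^\alpha$ on $E$. Hence
\[ \Pr \left( |Q|>cM^{1-(\alpha/k)} \right) \geq \tfrac12 \re^{-CM} .\]
Thus the mean-zero variable $Q$ is non-degenerate, and for $\alpha<k$ we have the required lower bound on the tail. $\square$

\section{Variance bounds in a convex body}
\label{secvar}

From now on we apply Section \ref{seccount} with $k=d$, time equal to height, $\lambda(\ud x)=nf(x)\,\ud x$ and $\eta=\Po_n$, and we take $n$ large. Write $r(x)=r_n(x)$, $\tau(x) := n|K_x|$ and $\Delta := \diam(K)$. In $F_{a,b}$ and $I(a,b)$, arguments exceeding $\Delta$ are read as $\Delta$. Note that $\Lambda_s(x)/(n|S(x,s)|)$ lies between $\inf f$ and $\sup f$. Note also that $\tau$ sends the measure $n\,\ud x$ on $K$ to Lebesgue measure on $[0,n|K|]$.

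\subsection{Upper bounds}

\begin{lemma}
\label{grow}
Let $x \in K$ and $0<s \leq t$. Then $|S(x,t)| \leq (t/s)^d |S(x,s)|$. If $t \leq w(x)$, then also $|S(x,t)| \geq c(t/s)|S(x,s)|$.
\end{lemma}
\proof
For the first bound, contract $S(x,t)$ towards $x$ by the factor $s/t$. For the second, choose $z \in K_x$ with $\|z-x\|=t/2$. For $u \in [0,1/2]$ the set $(1-u)S(x,s)+uz$ lies in $S(x,t)$, has volume at least $2^{-d}|S(x,s)|$, and is within distance $s$ of $x+u(z-x)$. Letting $u$ run through the multiples of $5s/t$ gives at least $t/(10s)$ disjoint such sets. $\square$\\

If $\tau(x) \leq 1$ then $r(x)=w(x)$. If $\tau(x)>1$ then $|S(x,r(x))|=1/n$, so $r(x) \geq cn^{-1/d}$. Hence
\begin{equation}
\label{Vlow}
V_n \geq c n^{1-(2\alpha/d)} .
\end{equation}
Lemma \ref{grow} has three further consequences. First,
\begin{equation}
\label{rbound}
r(x) \leq w(x) \min\{1,\tau(x)^{-1/d}\} .
\end{equation}
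Second, $r(x) \geq cw(x)$ when $1<\tau(x) \leq 2$. Since $w$ is non-decreasing in height, it follows that
\begin{equation}
\label{restrict}
\sup_{\tau(x)>1} r(x) \geq c\rho_n, \qquad \int_{\tau(x)>1} r(x)^{2\alpha} \lambda(\ud x) \geq cV_n .
\end{equation}
Third, $\Lambda_s(x) \geq cs/r(x)$ when $r(x) \leq s<w(x)$. So there is $c_0>0$ such that, for all $s>0$,
\begin{equation}
\label{tail}
\1\{s<w(x)\} \, \re^{-\Lambda_s(x)/8} \leq C \re^{-c_0 s/r(x)} .
\end{equation}

By (\ref{Fdef}), $F_{0,\Delta}(\X)=\LL^\alpha(\X)+\Delta^\alpha$ for non-empty $\X \subset K$. In view of (\ref{Vlow}) and $\Pr(\Po_n=\emptyset)=\re^{-n}$, we may replace $\tilde\LL^\alpha$ by $\tilde F_{0,\Delta}$ in Theorems \ref{iff} and \ref{laws}, and we do so.

Define $M(s) := n \int_K \re^{-c_0 s/r(x)} \, \ud x$. For $\gamma>0$,
\begin{equation}
\label{Mint}
\int_a^b s^{\gamma-1} M(s) \, \ud s = n \int_K r(x)^\gamma \int_{a/r(x)}^{b/r(x)} u^{\gamma-1} \re^{-c_0 u} \, \ud u \, \ud x .
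\end{equation}
For $y \in \X$ write $\nabla_y G(\X) := G(\X)-G(\X \setminus \{y\})$.

\begin{lemma}
\label{mbound}
Let $s \leq \Delta$. Both $m(s)$ and the expected number of edges longer than $s$ in the MDST on $\Z_n$ are at most $CM(s)$. For $n/2 \leq j \leq 2n$,
\[ \Exp|\nabla_{X_1} H_s(\X_j)| \leq CM(s)/n, \qquad \Exp|\nabla_{X_1}\nabla_{X_2} H_s(\X_j)| \leq CM(s)/n^2 .\]
\end{lemma}
\proof
Let $Z_s(\X)$ be the number of $x \in \X$ such that $w(x)>s$ and $\card(\X \cap B(x,s)) \leq 2$. It bounds the number of edges longer than $s$. We claim that if $\card(\X) \geq 3$, then
\begin{equation}
\label{comb}
\sum_{y \in \X} |\nabla_y H_s(\X)| \leq 2Z_s(\X), \qquad \sum_{\{y,z\} \subset \X} |\nabla_y \nabla_z H_s(\X)| \leq 2Z_s(\X) .
\end{equation}
Consider the term of $H_s$ belonging to a point $x$. If $\X \cap B(x,s)$ is empty, it contributes $+1$ to $\nabla_x H_s$. If this set is $\{y\}$, it contributes $-1$ to $\nabla_y H_s$ and $-1$ to $\nabla_x\nabla_y H_s$. If this set is $\{y,z\}$, it contributes $+1$ to $\nabla_y\nabla_z H_s$. There are no other contributions.

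Let $x^1 \prec x^2 \prec x^3$ be the three lowest points. If $w(x) \leq s$ then $B(x,s)$ contains every lower point. So the only contributors to the first sum that $Z_s$ may fail to count are $x^1$ and $x^2$. If $w(x^2) \leq s$, their contributions cancel. Otherwise $x^2$ is counted, so $Z_s \geq 1$ and at most one contributor is missed. The same argument with $x^2$ and $x^3$ applies to the second sum. This proves (\ref{comb}).

For a Poisson or binomial variable $\xi$ we have $\Pr(\xi \leq 2) \leq 4\Exp[2^{-\xi}] \leq 4\re^{-\Exp[\xi]/2}$. So (\ref{tail}) shows that $\Exp[Z_s(\Po_n)]$ and $\Exp[Z_s(\X_j)]$ are at most $CM(s)$. The bounds for $\X_j$ follow from (\ref{comb}) by exchangeability. Finally, the Mecke formula gives
\[ m(s)=\Exp \sum_{y \in \Po_n} |\nabla_y H_s(\Po_n)| \leq CM(s)+C\Pr(N(n) \leq 2) .\]
The last term is at most $CM(s)$, because $M(s) \geq \exp(-Cn^{1/d})$ and $d \geq 2$. $\square$\\

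From Lemma \ref{mbound} and (\ref{Mint}) we obtain, for $\gamma>0$ and $B>0$,
\begin{equation}
\label{upper}
\Exp[\LL^\gamma(\Z_n)] \leq C_\gamma \, n \int_K r^\gamma, \qquad I(0,\Delta) \leq CV_n, \qquad I(B\rho_n,\Delta) \leq \epsilon(B) V_n ,
\end{equation}
where $\epsilon(B)$ does not depend on $n$ and tends to $0$ as $B \to \infty$.

\subsection{Lower bounds}

The next lemma provides room, near any point, for four sets side by side.

\begin{lemma}
\label{four}
Suppose $\tau(x)>1$, and write $r=r(x)$, $S=S(x,r)$ and $S'=(x+S)/2 \subset S$.
\begin{itemize}
\item[(i)] There are $\delta \in [cr,r/3]$ and convex sets $T_0,\ldots,T_3 \subset S'$, horizontal translates of one another with volume at least $c/n$, such that
$\big| \|y-z\|-|i-j|\delta \big| \leq \delta/4$ for all $y \in T_i$ and $z \in T_j$.
\item[(ii)] For $p \in S'$ we have $\Lambda_r(p) \leq C$ and $\int_0^{w(x)} \re^{-\Lambda_s(p)} \phi(\ud s) \leq Cr^\alpha$.
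\end{itemize}
\end{lemma}
\proof
(i) Since $S \neq K_x$, there is $z \in S$ with $\|z-x\|=r$. Put $g := x_d-z_d \in [0,r]$ and $y := (x+z)/2$. The set $y+(g/2\Delta)(K-y)$ lies in $K$ and within distance $g/2$ of $y$, hence in $S$. So $S$ contains a ball of radius $\gamma g$, where $\gamma>0$ depends only on $K$.

The convex set $S-S$ therefore contains $x-z$ and the ball of radius $\gamma g$ about the origin. In particular it contains a horizontal vector of length $\gamma g$. Taking a convex combination of $x-z$ and $(0,\ldots,0,-\gamma g)$, it also contains a horizontal vector of length $\gamma(1+\gamma)^{-1}(r^2-g^2)^{1/2}$. Hence $S'$, whose diameter is at most $r$, has a horizontal chord of length $l \in [cr,r]$.

Let $z^0,\ldots,z^3$ divide this chord into three equal parts. Set $T_i := (1-\kappa)z^i+\kappa S'$ and $\delta := (1-\kappa)l/3$, where the constant $\kappa>0$ is small enough that $\kappa r \leq \delta/4$. These sets have the stated properties.

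(ii) We have $S(p,r) \subset S(x,2r)$, so the first bound follows from Lemma \ref{grow}. Let $z^*$ be a lowest point of $S$. For $s \geq r$, the set $(z^*+S(x,s))/2$ lies in $S(x,s)$ and is nowhere higher than $p$, so it is contained in $S(p,2s)$. By Lemma \ref{grow}, $\Lambda_{2s}(p) \geq cs/r$ for $r \leq s \leq w(x)$. The second bound follows. $\square$\\

We use the Fock space identity (Theorem 1.1 of \cite{lpfock}): for square-integrable $G$,
\[ \Var[G]=\sum_{j \geq 1} \Phi_j(G), \qquad \Phi_j(G) := \frac{1}{j!} \int \left( \Exp[D_{y_1} \cdots D_{y_j} G] \right)^2 \lambda(\ud y_1) \cdots \lambda(\ud y_j) .\]
For other variance lower bounds based on this identity, see \cite{strapp}.

\begin{proposition}
\label{lower}
We have $\Phi_2(F_{0,\Delta})+\Phi_3(F_{0,\Delta}) \geq cV_n$. Also $\Var[F_{a,\Delta}] \geq c\rho_n^{2\alpha}$ whenever $0 \leq a \leq c\rho_n$.
\end{proposition}
\proof
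Let $A=\{y_1,\ldots,y_j\} \subset K$ have distinct heights, and let $p$ be its highest point. Taking differences in the definition of $H_s$ and using the Mecke formula, we find that $(-1)^{j-1}\Exp[D_{y_1} \cdots D_{y_j} H_s]$ equals $g_s(A) := g_s^+(A)-g_s^-(A)$, where
\begin{equation}
\label{kernel}
g_s^+(A) := \1\{A \setminus \{p\} \subset B(p,s)\} \re^{-\Lambda_s(p)}, \quad
g_s^-(A) := \int \1\{A \subset B(z,s)\} \re^{-\Lambda_s(z)} \lambda(\ud z) .
\end{equation}
Put $g(A) := \int_a^\Delta g_s(A) \, \phi(\ud s)$. Up to sign, this is the kernel appearing in $\Phi_j(F_{a,\Delta})$. Note that $g_s^-(A)$ cannot increase when $A$ is enlarged. We shall enlarge $A$ in ways that, on average, increase $g_s^+(A)$.

Fix $x$ with $\tau(x)>1$, use the notation of Lemma \ref{four}, and suppose $a \leq \delta$. Let $J$ be an integer to be chosen. By horizontal hyperplanes, cut the sets $T_0,\ldots,T_3$ into $J+2$ layers of equal volume, numbered $-1,0,\ldots,J$ from the bottom. For even $i \in \{0,\ldots,J\}$, choose $p_i$ in layer $i$ of $T_1$ and $q_i$ in layer $-1$ of $T_3$. For odd $i$, do the same with $T_2$ and $T_0$. For $0 \leq i<J$ let
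\[ A_i := \{q_i,p_i\}, \qquad A_i' := \{q_i,p_i,p_{i+1}\} .\]
Then $\|p_i-q_i\| \geq 7\delta/4$, whereas $p_{i+1}$ is within distance $5\delta/4$ of both $p_i$ and $q_i$. So for every $s$,
\[ g_s(A_i')-g_s(A_i) \geq \1\{s \geq 5\delta/4\} \re^{-\Lambda_s(p_{i+1})} - \1\{s \geq 7\delta/4\} \re^{-\Lambda_s(p_i)} .\]
When we sum over $i$, the right-hand side telescopes for $s \geq 7\delta/4$. Since $7\delta/4 \leq r$, Lemma \ref{four}(ii) gives
\begin{equation}
\label{tele}
\sum_{i=0}^{J-1} \left( g_s(A_i')-g_s(A_i) \right) \geq cJ \, \1\{5\delta/4 \leq s<7\delta/4\} - \re^{-\Lambda_s(p_0)} .
\end{equation}

For $s \geq w(x)$ each summand is non-negative. Indeed, every $z \in K$ with $p_i \prec z \prec p_{i+1}$ then has $A_i \subset B(z,s)$, $A_i' \not\subset B(z,s)$ and $\Lambda_s(z)=\lambda(K_z)$. Therefore
\[ g_s^-(A_i)-g_s^-(A_i') \geq \int_{p_i \prec z \prec p_{i+1}} \re^{-\lambda(K_z)} \lambda(\ud z) = \re^{-\lambda(K_{p_i})}-\re^{-\lambda(K_{p_{i+1}})} = g_s^+(A_i)-g_s^+(A_i') .\]
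Using (\ref{tele}) for $s<w(x)$, and Lemma \ref{four}(ii) again, we obtain
\[ \sum_{i=0}^{J-1} \left( g(A_i')-g(A_i) \right) \geq (cJ-C) r^\alpha \geq r^\alpha , \]
once $J$ is fixed large enough. Hence $\sum_i (g(A_i)^2+g(A_i')^2) \geq r^{2\alpha}/(2J)$.

Now average over the positions of the points $p_i$ and $q_i$, each of which ranges over a set of $\lambda$-measure at least $c$. Let $\mathcal{A}_j(x)$ be the set of $j$-tuples in $S(x,r(x))$ with diameter at least $cr(x)$. We conclude that
\begin{equation}
\label{local}
\int_{\mathcal{A}_2(x)} g^2 \, \ud\lambda^2 + \int_{\mathcal{A}_3(x)} g^2 \, \ud\lambda^3 \geq c \, r(x)^{2\alpha} .
\end{equation}
Choosing $x$ with $r(x) \geq c\rho_n$, as (\ref{restrict}) allows, proves the second assertion.

For the first, take $a=0$ and integrate (\ref{local}) against $\lambda(\ud x)$ over $\{\tau(x)>1\}$. A tuple of diameter $u$ belongs to $\mathcal{A}_j(x)$ only if $u/2 \leq r(x) \leq Cu$. In that case $x$ is within distance $Cu$ of the tuple, and $\Lambda_{u/2}(x) \leq C$. By Lemma \ref{pack}(ii), the set of such $x$ has $\lambda$-measure at most $C$. Fubini's theorem and (\ref{restrict}) complete the proof. $\square$\\

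Combining Propositions \ref{laplace}(i) and \ref{lower} with (\ref{upper}), we have
\begin{equation}
\label{order}
\Var[F_{0,\Delta}] \asymp V_n, \qquad \rho_n^{2\alpha} \leq CV_n .
\end{equation}

\section{Binomial samples}
\label{secbin}

Write $L_j := F_{0,\Delta}(\X_j)$, $N := N(n)$ and $a_n := n^{-1}\Cov(L_N,N)$. The next lemma has the usual form of a de-Poissonization estimate (compare \cite{py}).

\begin{lemma}
\label{depo}
We have $\Exp[(\tilde L_N-\tilde L_n-a_n(N-n))^2]=o(V_n)$, and $na_n^2 \leq \Phi_1(F_{0,\Delta})$.
\end{lemma}
\proof
If $Z_s$, $0<s<\Delta$, are random variables with $|Z_s| \leq C$, then
\begin{equation}
\label{square}
\Exp \left[ \left( \int_0^\Delta Z_s \, \phi(\ud s) \right)^2 \right] \leq C \int_0^\Delta s^{2\alpha-1} \Exp|Z_s| \, \ud s .
\end{equation}
Let $n/2 \leq j<j' \leq 2n$. By the Efron--Stein inequality \cite{steele}, $\Var[L_{j'}-L_j]$ is at most the sum over $i \leq j'$ of the mean square change in $L_{j'}-L_j$ when $X_i$ is deleted.

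For $i>j$ this change is $\int_0^\Delta \nabla_{X_i}H_s(\X_{j'}) \, \phi(\ud s)$. By (\ref{square}), Lemma \ref{mbound} and (\ref{Mint}), its mean square is at most $CV_n/n$. For $i \leq j$ the change is $\int_0^\Delta Z_s \, \phi(\ud s)$, where
\[ Z_s = \nabla_{X_i}H_s(\X_{j'})-\nabla_{X_i}H_s(\X_j) = \sum_{l=j+1}^{j'} \nabla_{X_i}\nabla_{X_l}H_s(\X_l) .\]
Here $|Z_s| \leq C$ and $\Exp|Z_s| \leq C(j'-j)M(s)/n^2$, so the mean square is at most $C(j'-j)V_n/n^2$. Summing over $i$ gives $\Var[L_{j'}-L_j] \leq C(j'-j)V_n/n$.

Next, by Lemma \ref{mbound}, (\ref{Mint}) and the Cauchy--Schwarz inequality,
\[ |\Exp[L_j-2L_{j-1}+L_{j-2}]| = |\Exp[\nabla_{X_1}\nabla_{X_2}F_{0,\Delta}(\X_j)]| \leq Cn^{-1} \int_K r^\alpha \leq Cn^{-3/2}V_n^{1/2} .\]
So with $a_n' := \Exp[L_{n+1}-L_n]$ we have, for $n/2 \leq j \leq 2n$,
\[ \Exp[(L_j-L_n-a_n'(j-n))^2] \leq C \left( |j-n|n^{-1}+(j-n)^4n^{-3} \right) V_n .\]
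The event $N \notin [n/2,2n]$ has exponentially small probability, and $0 \leq L_j \leq Cj$. Hence, using (\ref{Vlow}), $\Exp[(L_N-L_n-a_n'(N-n))^2]=O(n^{-1/2}V_n)$. Centring can only reduce this quantity. So can replacing $a_n'$ by $a_n$, because $a_n(N-n)$ is the orthogonal projection of $\tilde L_N-\tilde L_n$ onto the span of $N-n$.

Finally, $na_n=\int \Exp[D_yF_{0,\Delta}] \lambda(\ud y)$ by the Mecke formula. The second assertion follows by the Cauchy--Schwarz inequality. $\square$\\

Since $L_n$ and $N$ are independent, and $na_n^2 \leq CV_n$, we deduce that
\begin{equation}
\label{varsplit}
\Var[L_N]=\Var[L_n]+na_n^2+o(V_n) .
\end{equation}
Likewise, for any $\Sigma_n \geq cV_n^{1/2}$, and locally uniformly in $u \in \R$,
\begin{equation}
\label{cf}
\Exp[\re^{iu\tilde L_N/\Sigma_n}] = \Exp[\re^{iu\tilde L_n/\Sigma_n}] \exp \left( -\frac{u^2na_n^2}{2\Sigma_n^2} \right) + o(1) .
\end{equation}

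\section{Proof of Theorem \ref{iff}}
\label{seciff}

\noindent {\bf Proof of part (i).}
In the Poisson case, $\sigma_n^2 \asymp V_n$ by (\ref{order}). In the binomial case it follows from (\ref{varsplit}), since $\Var[L_N]-na_n^2 \geq \Phi_2(F_{0,\Delta})+\Phi_3(F_{0,\Delta}) \geq cV_n$.

The upper bound on $\Exp[\LL^{2\alpha}(\Z_n)]$ is in (\ref{upper}). For the lower bound, let $\tau(x)>1$. By Lemma \ref{grow}, $|S(x,cr(x))| \leq 1/(2n)$ for a suitable $c$. So with probability bounded below, the other sample points avoid this set but not $S(x,r(x))$, and then a site at $x$ has an edge longer than $cr(x)$. Now apply (\ref{restrict}).

For uniform integrability in the Poisson case, write $\tilde F_{0,\Delta}=\tilde F_{0,B\rho_n}+\tilde F_{B\rho_n,\Delta}$. For fixed $B$, Proposition \ref{laplace}(ii) and (\ref{order}) show that the fourth moment of $\tilde F_{0,B\rho_n}/\sigma_n$ is bounded in $n$. By (\ref{upper}), the variance of $\tilde F_{B\rho_n,\Delta}/\sigma_n$ is at most $C\epsilon(B)$. This gives the claim, and the binomial case follows from Lemma \ref{depo}. $\square$\\

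\noindent {\bf Proof of part (ii).}
We first show that (B) and (C) are equivalent. By (\ref{upper}), $\Exp[\Lm(\Z_n)^{3\alpha}] \leq C\rho_n^\alpha V_n$, so (C) implies (B). Conversely, take $x$ with $\tau(x)>1$ and $r(x) \geq c\rho_n$, and the sets $T_i$ of Lemma \ref{four}. With probability at least $c$, the set $S(x,2r(x))$ contains exactly two sample points, one in $T_0$ and one in $T_3$. The higher of the two then has an edge of length at least $\delta \geq c\rho_n$. So (B) implies (C).

By (\ref{varsplit}) and (\ref{cf}), (A) holds in the binomial case if and only if it holds in the Poisson case. We may therefore take $\Z_n=\Po_n$.

Suppose that (C) holds. Choose $b=b(n)$ with $b/\rho_n \to \infty$ and $b^\alpha/\sigma_n \to 0$. By (\ref{upper}), $\Var[F_{b,\Delta}]=o(\sigma_n^2)$. Proposition \ref{laplace}(ii) with $\theta=u/\sigma_n$ shows that $\log \Exp \exp(u\tilde F_{0,b}/\sigma_n) \to u^2/2$ for every real $u$. Thus (A) holds.

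Finally, suppose that (A) holds but (C) does not. Passing to a subsequence, we may assume by (\ref{order}) that $\sigma_n^2 \asymp V_n \asymp \rho_n^{2\alpha}$. Constants may now depend on the subsequence. We look for a length at which to separate short edges from long ones. Put
\[ \omega(a) := a^\alpha \int_a^\infty s^{\alpha-1}M(s) \, \ud s .\]
By Fubini's theorem and (\ref{Mint}), $\int_0^\infty \omega(a) a^{-1} \ud a \leq C\sigma_n^2$. So, given $\eps>0$, there is a constant $c_\eps>0$ such that for each large $n$ we can choose $a \in [c_\eps\rho_n,c\rho_n]$ with $\omega(a) \leq \eps\sigma_n^2$. Here $c$ is the constant from Proposition \ref{lower}.

Let $X := \tilde F_{0,a}$ and $Y := \tilde F_{a,\Delta}$. Proposition \ref{lower} gives $\Var[Y] \geq 2c_1\sigma_n^2$, with $c_1>0$ independent of $\eps$. Proposition \ref{laplace}(i) and Lemma \ref{mbound} give $|\Cov(X,Y)| \leq C\omega(a) \leq C\eps\sigma_n^2$. So for small $\eps$,
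\[ \Var[X] \leq (1-c_1)\sigma_n^2 .\]
On the event $\{\Po_n \neq \emptyset\}$, (\ref{Fdef}) and Lemma \ref{mbound} give the deterministic bound
\[ Y \geq -\Exp \sum_e (|e|^\alpha-a^\alpha)^+ \geq -Ca^{-\alpha}\omega(a) \geq -C\eps a^{-\alpha}\sigma_n^2 .\]
Take $\theta=\gamma a^{-\alpha}$ with $\gamma>0$ small, and apply Proposition \ref{laplace}(ii) to $X$. We obtain
\[ \log \Exp \left[ \re^{-\theta(X+Y)} \1\{\Po_n \neq \emptyset\} \right] \leq \tfrac12 \theta^2\sigma_n^2 \left( 1-c_1+C\gamma+C\eps/\gamma \right) .\]
Fix first $\gamma$ and then $\eps$ so that the last factor is at most $1-c_1/2$. The numbers $\theta\sigma_n$ are bounded away from $0$ and $\infty$, so along a further subsequence they converge to some $u>0$. By (A) and Fatou's lemma, a standard normal variable $Z$ satisfies $\log \Exp[\re^{-uZ}] \leq (1-c_1/2)u^2/2$. This is false, so (A) implies (C). $\square$

\section{Proof of Theorem \ref{laws}}
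\label{seclaws}

Assume (\ref{beta}). The length scales in the bulk and at the bottom are $\ell_n := n^{-1/d}$ and $b_n := n^{-\beta}$. Note that $\ell_n/b_n \to 0$ and $(b_n/\ell_n)^{2\alpha_c}=n$. Put
\[ \Sigma_n^2 := n\ell_n^{2\alpha}+b_n^{2\alpha} .\]
The first term dominates if $\alpha<\alpha_c$, the second dominates if $\alpha>\alpha_c$, and they are equal if $\alpha=\alpha_c$. For large $U$ and small $\eps$ we use the decomposition
\begin{equation}
\label{three}
\tilde F_{0,\Delta}=\tilde F_{0,U\ell_n}+\tilde F_{U\ell_n,\eps b_n}+\tilde F_{\eps b_n,\Delta} .
\end{equation}
By (\ref{beta}), $w(x) \leq Cb_n\tau(x)^\beta$. So (\ref{rbound}) gives
\begin{equation}
\label{rdecay}
r(x) \leq Cb_n \max\{1,\tau(x)\}^{-1/(2\alpha_c)} .
\end{equation}
It follows that $M(ub_n) \leq C_\eps \re^{-cu}$ for $u \geq \eps$. By Proposition \ref{laplace}(i), the Mecke formula and Lemma \ref{mbound},
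\begin{equation}
\label{long}
\Var[F_{\eps b_n,\Delta}] \leq C_\eps b_n^{2\alpha}, \qquad |\Cov(F_{\eps b_n,\Delta},N(n))| \leq \int_{\eps b_n}^\Delta m(s) \, \phi(\ud s) \leq C_\eps b_n^\alpha .
\end{equation}

\subsection{Edges of intermediate length}

\begin{lemma}
\label{mid}
We have $V_n \leq C\Sigma_n^2$. Moreover $\limsup_{n \to \infty} \Sigma_n^{-2} I(U\ell_n,\eps b_n)$ tends to $0$ as $U \to \infty$ and $\eps \to 0$.
\end{lemma}
\proof
By (\ref{rdecay}), $\rho_n \leq Cb_n$. Let $\ell_n \leq s \leq Cb_n$. If $r(x)>s$, then $\Lambda_s(x) \leq C$, and (\ref{rdecay}) gives $\tau(x) \leq T := C(b_n/s)^{2\alpha_c}$. The convex set $\{\tau \leq T\}$ has volume at most $T/n$, and diameter at most $Cb_nT^\beta \leq Cs(b_n/s)^{2\alpha_c/d}$. By Steiner's formula, it can be covered by at most
\[ C \left( \frac{T}{ns^d}+\left(\frac{b_n}{s}\right)^{2\alpha_c(d-1)/d} \right) \leq C \left(\frac{b_n}{s}\right)^{2\alpha_c} \left( \frac{\ell_n}{s}+\frac{s}{b_n} \right) \]
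cubes of diameter $s$; here we used $2\alpha_c \geq d$. By Lemma \ref{pack}(ii), $\lambda\{r>s\}$ satisfies the same bound.

The function $s^{2\alpha}(b_n/s)^{2\alpha_c}$ is a power of $s$, equal to $n\ell_n^{2\alpha}$ at $s=\ell_n$ and to $b_n^{2\alpha}$ at $s=b_n$. So it is at most $C\Sigma_n^2$ in our range. Summing over dyadic ranges of $r$, we get
\[ n \int_K \1\{U\ell_n<r \leq \eps b_n\} \, r^{2\alpha} \leq C(U^{-1}+\eps)\Sigma_n^2 \qquad (U \geq 1, \ \eps \leq C) .\]
Taking $U=1$ and $\eps=C$ shows that $V_n \leq C\Sigma_n^2$.

For the second assertion, use Lemma \ref{mbound} and (\ref{Mint}) with $\gamma=2\alpha$. Where $r \leq U^{1/2}\ell_n$, the inner integral in (\ref{Mint}) is over a subset of $(U^{1/2},\infty)$. Where $r>\eps^{1/2}b_n$, it is over a subset of $(0,\eps^{1/2})$. In both cases it is uniformly small. The remaining points contribute at most $C(U^{-1/2}+\eps^{1/2})\Sigma_n^2$, by the last display. $\square$

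\subsection{Short edges}

Let $h_s^*$ denote $h_s(0)$ for a homogeneous Poisson process of unit intensity in $\R^d$. This is well defined, since (\ref{DH}) involves only the points within distance $2s$ of the origin. We have $|h_s^*| \leq C$ and $\Exp|h_s^*| \leq (1+v_ds^d/2)\exp(-v_ds^d/2)$. So, as in (\ref{square}), the following integral converges in $L^2$:
\begin{equation}
\label{sdef}
s_\alpha^2 := \Exp \left[ \left( \int_0^\infty h_s^* \, \phi(\ud s) \right)^2 \right] .
\end{equation}

\begin{lemma}
\label{short}
Fix $U$. As $n \to \infty$, $(n\ell_n^{2\alpha})^{-1/2}\tilde F_{0,U\ell_n}$ converges in distribution, with convergence of variances, to $\NN(0,s(U)^2)$. Also $(n\ell_n^\alpha)^{-1}\Cov(F_{0,U\ell_n},N(n))$ converges to a limit $t(U)$. As $U \to \infty$,
\[ s(U)^2 \to s_\alpha^2 \int_K f^{1-2\alpha/d}, \qquad t(U) \to t_\alpha \int_K f^{1-\alpha/d} .\]
\end{lemma}
\proof
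With $h=\int_0^{U\ell_n} h_s \, \phi(\ud s)$, we have $\Var[F_{0,U\ell_n}]=n\int_K \Exp[h(y)^2]f(y) \, \ud y$. We can write $\Exp[h(y)^2]$ as the mean of the product of $D_yF_{0,U\ell_n}$ evaluated at two copies of $\Po_n$, which agree below $y$ and are independent above it. After division by $\ell_n^{2\alpha}$ this product is bounded, and it depends only on points within distance $2U\ell_n$ of $y$.

Let $y$ be a Lebesgue point of $f$ in the interior of $K$. Then the points in this neighbourhood, rescaled about $y$ by $\ell_n^{-1}$, converge in total variation to those of a homogeneous process of intensity $f(y)$. By bounded convergence and scaling, the normalized variance converges to
\[ s(U)^2 := \int_K f(y)^{1-2\alpha/d} \, \Exp \left[ \left( \int_0^{Uf(y)^{1/d}} h_s^* \, \phi(\ud s) \right)^2 \right] \ud y ,\]
which has the stated limit. Since $m(s) \leq Cn$, we have $I(0,U\ell_n) \leq Cn(U\ell_n)^{2\alpha}$. So in Proposition \ref{laplace}(ii) with $\theta=u(n\ell_n^{2\alpha})^{-1/2}$ the error is $O(n^{-1/2})$, and asymptotic normality follows.

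By the Mecke formula and (\ref{kernel}) with $j=1$, $\Cov(H_s,N(n))=\int (1-\Lambda_s)\re^{-\Lambda_s} \, \ud\lambda$. For almost every $y$ we have $\Lambda_{u\ell_n}(y) \to f(y)v_du^d/2$ for all $u$. Hence
\[ t(U)=\int_K f(y) \int_0^U \left( 1-f(y)v_du^d/2 \right) \re^{-f(y)v_du^d/2} \, \phi(\ud u) \, \ud y .\]
With $U=\infty$, the inner integral equals $t_\alpha f(y)^{-\alpha/d}$. $\square$

\subsection{Long edges}

Define $Y_n(\eps) := \sum_e ((|e|/b_n)^\alpha-\eps^\alpha)^+$, the sum being over the edges of the MDST on $\Po_n$. By (\ref{Fdef}), $b_n^{-\alpha}\tilde F_{\eps b_n,\Delta}-\tilde Y_n(\eps) \to 0$ in $L^2$.

\begin{lemma}
\label{bottom}
Suppose that (R) holds and $\alpha \geq \alpha_c$. Then the limit $Q_\alpha$ in (\ref{Qdef}) exists. For fixed $U$ and $\eps$, $\tilde Y_n(\eps) \tod \tilde Y(\eps)$, and $\tilde Y_n(\eps)$ is asymptotically independent of $b_n^{-\alpha}\tilde F_{0,U\ell_n}$.
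\end{lemma}
\proof
Give $x \in K$ the position $x/b_n$ and the time $\tau(x)$; this preserves the order. Let $\lambda_n$ be the image of $\lambda$. By (R) with $v=t/n$, the measure $\lambda_n(\,\cdot \times (0,t])$ converges weakly to $t\nu(t^{-\beta}\,\cdot\,)$ for each $t$. Hence, on each bounded time interval, $\lambda_n$ converges weakly to the mean measure of the Poisson process used in (\ref{Qdef}). The time marginal of that measure has no atoms.

Let $Y_n(\eps,T)$ and $Y(\eps,T)$ be the contributions from sites with time at most $T$. The distance to the nearest predecessor is continuous at finite configurations with distinct times. So $Y_n(\eps,T) \tod Y(\eps,T)$, jointly for finitely many $\eps$. The means converge as well, since $Y_n(\eps,T)$ is at most a constant times a Poisson variable of bounded mean. For $T \geq 1$, (\ref{tail}) and (\ref{rdecay}) give
\begin{equation}
\label{late}
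\Exp[Y_n(\eps)-Y_n(\eps,T)] \leq C \int_\eps^\infty u^{\alpha-1} \int_T^\infty \exp \left( -cut^{1/(2\alpha_c)} \right) \ud t \, \ud u ,
\end{equation}
which tends to $0$ as $T \to \infty$, uniformly in $n$. Therefore $Y(\eps)$ is integrable, and $Y_n(\eps) \tod Y(\eps)$, jointly in $\eps$ and with convergence of means.

By Fatou's lemma and (\ref{long}), $Y(\eps)$ is square-integrable. For $\eps'<\eps$ and any $U$, Fatou's lemma also gives
\[ \Var[Y(\eps')-Y(\eps)] \leq C \limsup_{n \to \infty} b_n^{-2\alpha} I(U\ell_n,\eps b_n) .\]
Since $\Sigma_n^2 \leq 2b_n^{2\alpha}$, Lemma \ref{mid} shows that $\tilde Y(\eps)$ is Cauchy in $L^2$ as $\eps \downarrow 0$.

Finally, by Lemma \ref{pack}(i), deleting the sites with $\tau \leq T$ changes $F_{0,U\ell_n}$ by at most $C(U\ell_n)^\alpha$ per site. Their expected number is bounded, so the change is $o(b_n^\alpha)$ in $L^1$. The resulting variable is independent of $Y_n(\eps,T)$. With (\ref{late}), this gives the asymptotic independence. $\square$\\

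\noindent {\bf Proof of Theorem \ref{laws}.}
Consider first the Poisson case. Divide (\ref{three}) by $\Sigma_n$, let $n \to \infty$, and then let $U \to \infty$ and $\eps \to 0$. The middle term is negligible in $L^2$, by Lemma \ref{mid} and Proposition \ref{laplace}(i). If $\alpha<\alpha_c$, so is the last term, by (\ref{long}), and (i) follows from Lemma \ref{short}. If $\alpha>\alpha_c$, the first term is negligible, by Lemma \ref{short}. If $\alpha=\alpha_c$, both outer terms contribute. In these two cases Lemmas \ref{short} and \ref{bottom} give the limits in (iii).

For the binomial case, take covariances with $N(n)$ in (\ref{three}). Treat the first term by Lemma \ref{short}, the second by the Cauchy--Schwarz inequality, and the third by (\ref{long}). This gives
\[ n^{1/2}a_n = n^{1/2}\ell_n^\alpha \, t_\alpha \int_K f^{1-\alpha/d} + o(\Sigma_n) .\]
The binomial versions of (i) and of the limits in (iii) now follow from (\ref{varsplit}) and (\ref{cf}), with the second variance in (\ref{Wvar}).

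To check that $s_\alpha^2>t_\alpha^2$ for every $\alpha$, take $f \equiv 1$ on a simplex of unit volume with a unique lowest vertex. Then (i) applies, and in the binomial case $n^{(2\alpha/d)-1}\sigma_n^2 \to s_\alpha^2-t_\alpha^2$. This limit is positive by Theorem \ref{iff}(i) and (\ref{Vlow}).

Under the hypotheses of (ii), $\rho_n \geq \diam(K(1/n)) \geq cb_n$. By (\ref{order}) and Lemma \ref{mid}, we then have $V_n \asymp \rho_n^{2\alpha} \asymp b_n^{2\alpha}$. So (C) fails along every subsequence, and (ii) follows from both parts of Theorem \ref{iff}. If (R) also holds, then $Q_\alpha$ can be neither constant nor Gaussian, since otherwise the limit in (iii) would contradict (ii). $\square$

\end{document}
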